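\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{A short proof of the existence criterion\\ for logistic growth with seasonal refuges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\spr}{r}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Daners and Zeaiter on the existence,
  uniqueness and linear stability of positive periodic solutions of a
  degenerate logistic equation with measurable coefficients on a non-smooth
  domain. We obtain the super-solution from one linear inhomogeneous problem,
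  and the weak maximum principle then places it above the sub-solution. No
  perturbation theory and no comparison of eigenfunctions is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Building on Hess \cite{hess} and Du and Peng \cite{du-peng}, Daners and Zeaiter
\cite{dz} determined for which $\mu\in\mathbb R$ the problem
\begin{equation}
  \label{eq:logistic}
  \begin{aligned}
    \frac{\partial u}{\partial t}+\mathcal A(t)u&=\mu u-b(x,t)g(x,t,u)u
      &&\text{in $\Omega\times(0,T)$,}\\
    \mathcal B(t)u&=0&&\text{on $\partial\Omega\times(0,T)$,}\\
    u(\cdot\,,0)&=u(\cdot\,,T)&&\text{in $\Omega$}
  \end{aligned}
\end{equation}
has a positive solution. Here $u$ is the density of a population living in a
bounded domain $\Omega\subseteq\mathbb R^N$, and the elliptic operator
$\mathcal A(t)$ and the boundary operator $\mathcal B(t)$ describe its movement
during a year of length $T$. Crowding is modelled by $g$, which increases from
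$0$ to $\infty$ with $u$. The weight $b\geq 0$ is bounded, measurable and not
zero. Its zero set is a refuge from crowding, and is otherwise arbitrary.

The answer involves the linear problem
\begin{equation}
  \label{eq:evp}
  \frac{\partial\varphi}{\partial t}+\mathcal A(t)\varphi+m(x,t)\varphi
  =\lambda\varphi,\qquad
  \mathcal B(t)\varphi=0,\qquad \varphi(\cdot\,,0)=\varphi(\cdot\,,T).
\end{equation}
For bounded $m$ it has a positive solution for just one value
$\lambda=\mu_1(m)$, the \emph{principal eigenvalue}. This value increases with
$m$, so we can put
\begin{equation*}
  \mu^*(b):=\lim_{\gamma\to\infty}\mu_1(\gamma b)\in(-\infty,\infty].
\end{equation*}
Our aim is a simpler proof of the following result, which is
\cite[Theorem~1.1]{dz}. The hypotheses are listed in
Section~\ref{sec:assumptions} and Assumption~\ref{ass:g}.

\begin{theorem}
  \label{thm:main}
  A non-trivial positive weak solution of \eqref{eq:logistic} exists precisely
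  when $\mu_1(0)<\mu<\mu^*(b)$. There is then only one, and it is linearly
  stable.
\end{theorem}

Du and Peng \cite{du-peng} treated refuges of a special shape. Aleja, Ant\'on
and L\'opez-G\'omez \cite{aleja} allowed general refuges for smooth data, with
a super-solution that is an eigenfunction on a larger domain. For rough data,
\cite{dz} adapts the elliptic arguments in \cite{daners-lopez,arendt-daners}
and uses an eigenfunction for a weight cut off near $\partial\Omega$. That
choice leads to two difficulties. The principal eigenvalue must be shown to
converge as the cut-off is removed \cite[Theorems~2.5 and~3.2,
Corollary~3.3]{dz}. Moreover, without Hopf's lemma, a separate theorem is
needed to order the sub- and super-solution \cite[Theorem~5.1]{dz}.

Neither difficulty arises in our proof. We fix $\gamma$ with
$\mu_1(\gamma b)>\mu$ and take as super-solution the periodic solution of
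\begin{equation*}
  \frac{\partial\overline u}{\partial t}+\mathcal A(t)\overline u
  +(\gamma b-\mu)\overline u
  =\max_{0\leq\xi\leq n}b(x,t)\bigl(\gamma-g(x,t,\xi)\bigr)\xi .
\end{equation*}
The right hand side is $o(n)$ by dominated convergence, so $\overline u\leq n$
for large $n$. That bound makes $\overline u$ a super-solution, and every
sub-solution with values in $[0,n]$ lies below $\overline u$. This is
Proposition~\ref{prop:pair}, the new step. We then iterate directly on periodic
functions, so the nonlinear initial value problem is not needed either.

Super-solutions obtained from a linear majorant of the nonlinearity are
classical for sublinear elliptic problems, see \cite{amann,figueiredo}. The
point here is that the majorant need only hold for $0\leq\xi\leq n$, and that
its inhomogeneous term need only be $o(n)$ in $L^q$. The sub-solution, the
monotone iteration and the eigenvalue arguments for necessity, uniqueness and
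stability are standard, see \cite{amann,hess,dz}, and we give them in full. We
quote only the Krein--Rutman and de~Pagter theorems and known properties of the
linear initial value problem. All of these predate \cite{dz} and are used there
as well.

Related spectral criteria are due to Brezis and Oswald \cite{brezis-oswald} for
elliptic equations, to Godoy and Kaufmann \cite{godoy} for periodic Dirichlet
problems on smooth domains, and to Klimsiak \cite{klimsiak} for operators with
compact positivity improving resolvent. We do not use them.

\section{Assumptions and notation}
\label{sec:assumptions}
The setting is that of \cite[Section~2]{dz}. Let $\Omega\subseteq\mathbb R^N$
be a bounded domain, $T>0$ and $Q:=\Omega\times(0,T)$. Functions on $Q$ are
extended $T$-periodically in $t$ when necessary. Let
\begin{equation*}
  \mathcal A(t)u:=-\divergence(D\nabla u+au)+d\cdot\nabla u+c_0u,
\end{equation*}
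where the matrix $D$, the vectors $a,d$ and the scalar $c_0$ have real entries
in $L^\infty(Q)$, and $D$ is uniformly positive definite. The boundary is split
into disjoint parts $\Gamma_0$ and $\Gamma_1$, and is Lipschitz in a
neighbourhood of $\Gamma_1$. The condition $\mathcal B(t)u=0$ stands for
\begin{equation*}
  u=0\quad\text{on $\Gamma_0$},\qquad
  (D\nabla u+au)\cdot\nu+\beta_0u=0\quad\text{on $\Gamma_1$},
\end{equation*}
with outer normal $\nu$ and $\beta_0\in L^\infty(\Gamma_1\times(0,T))$. By
\cite[Section~3]{daners-robin} the operators can be rewritten so that
$\beta_0\geq 0$.

Let $H:=L^2(\Omega)$ and let $V$ be the $H^1(\Omega)$-closure of the functions
in $H^1(\Omega)$ that vanish near $\Gamma_0$. Define $A(t)\colon V\to V'$ by
\begin{equation*}
  \langle A(t)u,v\rangle:=\int_\Omega(D\nabla u+au)\cdot\nabla v
  +(d\cdot\nabla u+c_0u)v\,dx+\int_{\Gamma_1}\beta_0uv\,d\sigma .
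\end{equation*}
For $0\leq s<T$ the space
$W(s,T):=\{u\in L^2((s,T),V)\colon\dot u\in L^2((s,T),V')\}$ embeds into
$C([s,T],H)$. We set
\begin{equation*}
  Lu:=\dot u+A(t)u,\qquad W_T:=\{u\in W(0,T)\colon u(0)=u(T)\}.
\end{equation*}
Thus \eqref{eq:evp} means that $\varphi\in W_T$ and
$(L+m)\varphi=\lambda\varphi$. For functions on $\Omega$ or $Q$, we write $u>0$
if $u\geq 0$ and $u\neq 0$, and $u\gg 0$ if $u$ is strictly positive almost
everywhere.

\section{The evolution system}
\label{sec:evolution}
We recall what is known about the linear initial value problem. A bounded
potential $m$ can be absorbed into $c_0$, so the cited results apply to $L+m$.
Throughout, $C$ denotes a constant that may depend on $m$ and on the data.

\begin{proposition}
  \label{prop:linear}
  Let $m\in L^\infty(Q)$ and $0\leq s<t\leq T$.
  \begin{enumerate}[\upshape(U1)]
  \item For $v\in H$ and $f\in L^2((s,T),V')$ there is exactly one
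    $u\in W(s,T)$ with $(L+m)u=f$ and $u(s)=v$. If $v\geq 0$ and $f\geq 0$,
    then $u\geq 0$.
  \item Write $u(t)=U_m(t,s)v$ in the case $f=0$. For $f\in L^2((s,T),H)$ the
    solution is
    \begin{equation*}
      u(t)=U_m(t,s)v+\int_s^tU_m(t,\tau)f(\tau)\,d\tau .
    \end{equation*}
  \item $\|U_m(t,s)v\|_\infty\leq C(t-s)^{-N/(2p)}\|v\|_p$ for
    $2\leq p\leq\infty$.
  \item $U_m(t,s)$ is compact on $H$, and $U_m(t,s)v\gg 0$ whenever $v>0$.
  \end{enumerate}
\end{proposition}

For (U1) see \cite[Chapter~XVIII]{dautray} and
\cite[Proposition~3.1]{arendt-dier}, and for (U2) see
\cite[Section~4]{daners-perturbation}. Estimate (U3) is
\cite[Corollary~7.2]{daners-kernel}. It implies the compactness in (U4), since
a bounded operator from $L^2(\Omega)$ to $L^\infty(\Omega)$ is Hilbert--Schmidt
on $L^2(\Omega)$. Strict positivity follows from
\cite[Section~8]{daners-kernel} or from the Harnack inequality in
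\cite{aronson-serrin}. See also \cite[Theorem~3.1]{daners-thornett}.

We abbreviate
\begin{equation*}
  K_m:=U_m(T,0),\qquad J_mf(t):=\int_0^tU_m(t,\tau)f(\tau)\,d\tau .
\end{equation*}
By (U2), for $f\in L^2(Q)$ the solutions $u\in W_T$ of $(L+m)u=f$ are exactly
the functions
\begin{equation}
  \label{eq:periodic}
  u(t)=U_m(t,0)u_0+J_mf(t)\qquad\text{with $u_0\in H$ and }(I-K_m)u_0=J_mf(T).
\end{equation}
Note also that $U_{m-\lambda}(t,s)=e^{\lambda(t-s)}U_m(t,s)$ for
$\lambda\in\mathbb R$.

\section{The periodic-parabolic eigenvalue problem}
\label{sec:eigenvalue}
A compact positive irreducible operator on $H$ has positive spectral radius
\cite[Theorem~3]{depagter}. By the Krein--Rutman theorem this radius is an
eigenvalue of the operator and of its adjoint, with positive eigenvectors
\cite[Section~4.1]{meyer}. By (U4) this applies to $K_m$. We can therefore
define $\mu_1(m)\in\mathbb R$ and choose $v_m,v_m^*>0$ such that
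\begin{equation*}
  r:=\spr(K_m)=e^{-\mu_1(m)T},\qquad K_mv_m=rv_m,\qquad K_m^*v_m^*=rv_m^* .
\end{equation*}
Then $\mu_1(m-\lambda)=\mu_1(m)-\lambda$. Moreover, (U4) gives
$\langle w,v_m^*\rangle=r^{-1}\langle K_mw,v_m^*\rangle>0$ for every $w>0$. The
first lemma shows that $\mu_1(m)$ is the principal eigenvalue from the
introduction.

\begin{lemma}
  \label{lem:eigenvalue}
  Let $m,\tilde m\in L^\infty(Q)$.
  \begin{enumerate}[\upshape(i)]
  \item There is $0<\varphi\in W_T\cap L^\infty(Q)$ with
    $(L+m)\varphi=\mu_1(m)\varphi$.
  \item If $0<u\in W_T$ and $(L+m)u=\lambda u$, then $u\gg 0$ and
    $\lambda=\mu_1(m)$.
  \item If $m<\tilde m$, then $\mu_1(m)<\mu_1(\tilde m)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Take $\varphi(t):=e^{\mu_1(m)t}U_m(t,0)v_m$. By (U3) the function
  $v_m=r^{-1}K_mv_m$ is bounded, and hence so is $\varphi$.

  (ii) We have $u(t)=e^{\lambda t}U_m(t,0)u(0)$, so $u(0)>0$ and $u\gg 0$ by
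  (U4). Pairing $K_mu(0)=e^{-\lambda T}u(0)$ with $v_m^*$ gives
  $r=e^{-\lambda T}$.

  (iii) Let $\lambda:=\mu_1(m)$ and take $\varphi\gg 0$ from (i) and (ii). Then
  $(L+\tilde m-\lambda)\varphi=f$, where $f:=(\tilde m-m)\varphi>0$. By
  \eqref{eq:periodic} and (U4),
  \begin{equation*}
    (I-e^{\lambda T}K_{\tilde m})\varphi(0)=J_{\tilde m-\lambda}f(T)>0 .
  \end{equation*}
  Pairing with $v_{\tilde m}^*$ gives $1-e^{(\lambda-\mu_1(\tilde m))T}>0$.
\end{proof}

The second lemma is the weak maximum principle together with an
$L^\infty$-bound. From now on $q:=N+2$.

\begin{lemma}
  \label{lem:inverse}
  Let $m\in L^\infty(Q)$ with $\mu_1(m)>0$. For every $f\in L^2(Q)$ the
  equation $(L+m)u=f$ has exactly one solution $u=R_mf$ in $W_T$. The linear
  operator $R_m$ is positive, and
  \begin{equation}
    \label{eq:bound}
    \|R_mf\|_{L^\infty(Q)}\leq C\|f\|_{L^q(Q)}
    \qquad\text{for all $f\in L^q(Q)$.}
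  \end{equation}
\end{lemma}
\begin{proof}
  As $\spr(K_m)<1$, the inverse $(I-K_m)^{-1}=\sum_{j\geq 0}K_m^j$ exists on
  $H$ and is positive. Existence, uniqueness and positivity now follow from
  \eqref{eq:periodic}. Since $\frac{N}{2q}\cdot\frac{q}{q-1}<1$, (U3) and
  H\"older's inequality give
  \begin{equation*}
    \|J_mf(t)\|_\infty\leq C\int_0^t(t-\tau)^{-N/(2q)}\|f(\tau)\|_q\,d\tau
    \leq C\|f\|_{L^q(Q)}
  \end{equation*}
  for all $t\in[0,T]$. With $y:=J_mf(T)$ we have $u_0=y+K_m(I-K_m)^{-1}y$ in
  \eqref{eq:periodic}. Hence $\|u_0\|_\infty\leq C\|y\|_\infty$ by (U3) with
  $p=2$, and (U3) with $p=\infty$ yields \eqref{eq:bound}.
\end{proof}

\section{The logistic equation}
\label{sec:logistic}
We now state the hypotheses on the nonlinear term and prove
Theorem~\ref{thm:main}.

\begin{assumption}
  \label{ass:g}
  Let $0<b\in L^\infty(Q)$. The functions $g$ and
  $g_\xi:=\partial g/\partial\xi$ are continuous on
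  $\overline\Omega\times[0,T]\times[0,\infty)$, with $g(x,t,0)=0$ and
  $g_\xi>0$ everywhere. For almost every $(x,t)\in Q$ we have
  $g(x,t,\xi)\to\infty$ as $\xi\to\infty$.
\end{assumption}

In \cite{dz} the last limit is assumed to be locally uniform, which we do not
need. The condition $b\neq 0$ is implicit there, as the theorem fails for
$b=0$. We write $g(u)$ for $(x,t)\mapsto g(x,t,u(x,t))$, and similarly for
other nonlinearities. A \emph{non-trivial positive weak solution}, or
\emph{positive solution} for short, is a function $0<u\in W_T$ with
$bg(u)u\in L^2((0,T),V')$ and
\begin{equation}
  \label{eq:abstract}
  Lu=\mu u-bg(u)u .
\end{equation}

\begin{lemma}
  \label{lem:bounded}
  A positive solution $u$ is bounded, $u\gg 0$ and $\mu=\mu_1(bg(u))$.
\end{lemma}
\begin{proof}
  Let $z(t):=U_{-\mu}(t,0)u(0)$. Then $(L-\mu)(z-u)=bg(u)u\geq 0$ and
  $z(0)=u(0)$, so $0\leq u\leq z$ by (U1). In particular
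  $u(0)=u(T)\leq z(T)$, which is bounded by (U3). Using (U3) again, $z$ and $u$
  are bounded. Now apply Lemma~\ref{lem:eigenvalue}(ii) with $m=bg(u)$.
\end{proof}

The linearisation at a positive solution $u$ is $(L+m_u)w=0$, where
\begin{equation*}
  m_u:=bg(u)+bg_\xi(u)u-\mu\in L^\infty(Q).
\end{equation*}
We call $u$ \emph{linearly stable} if $\mu_1(m_u)>0$. This says that
$\spr(K_{m_u})<1$, so all solutions of the linearised equation decay
exponentially as $t\to\infty$ in $H$ and, by (U3), in $L^\infty(\Omega)$.

\begin{proposition}[Uniqueness and stability]
  \label{prop:unique}
  There is at most one positive solution, and any positive solution is linearly
  stable.
\end{proposition}
\begin{proof}
  Let $u$ and $v$ be positive solutions, possibly equal, and put
  \begin{equation*}
    \theta:=\int_0^1g_\xi\bigl(v+s(u-v)\bigr)\,ds,\qquad
    m:=bg(u)+b\theta v-\mu .
  \end{equation*}
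  By Lemma~\ref{lem:bounded}, $m$ is bounded and $b\theta v>0$. Thus
  Lemma~\ref{lem:eigenvalue}(iii) gives $\mu_1(m)>\mu_1(bg(u))-\mu=0$. Since
  $g(u)-g(v)=\theta(u-v)$, we have $(L+m)(u-v)=0$, and so $u=v$ by
  Lemma~\ref{lem:inverse}. Hence $m=m_u$ and $\mu_1(m_u)>0$.
\end{proof}

\begin{proposition}[Necessity]
  \label{prop:necessary}
  If there is a positive solution $u$, then $\mu_1(0)<\mu<\mu^*(b)$.
\end{proposition}
\begin{proof}
  With $\gamma:=\|g(u)\|_\infty+1$ we have $0<bg(u)<\gamma b$. Lemmas
  \ref{lem:bounded} and \ref{lem:eigenvalue}(iii) give
  $\mu_1(0)<\mu<\mu_1(\gamma b)\leq\mu^*(b)$.
\end{proof}

We come to the main step.

\begin{proposition}[An ordered pair of sub- and super-solutions]
  \label{prop:pair}
  Let $\mu_1(0)<\mu<\mu^*(b)$. There are $\underline u,\overline u\in W_T$ with
  $0<\underline u\leq\overline u$ such that
  $\overline u,L\underline u,L\overline u\in L^\infty(Q)$ and
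  \begin{equation}
    \label{eq:pair}
    L\underline u\leq\mu\underline u-bg(\underline u)\underline u,\qquad
    L\overline u\geq\mu\overline u-bg(\overline u)\overline u .
  \end{equation}
\end{proposition}
\begin{proof}
  Fix $\gamma>0$ such that $m:=\gamma b-\mu$ satisfies $\mu_1(m)>0$, and set
  \begin{equation*}
    f(x,t,\xi):=b(x,t)\bigl(\gamma-g(x,t,\xi)\bigr)\xi,\qquad
    h_n(x,t):=\max_{0\leq\xi\leq n}f(x,t,\xi).
  \end{equation*}
  The inequalities \eqref{eq:pair} then read
  $(L+m)\underline u\leq f(\underline u)$ and
  $(L+m)\overline u\geq f(\overline u)$.

  The function $h_n$ is the product of $b$ and a continuous function, and
  $0\leq h_n/n\leq\gamma\|b\|_\infty$. For almost every $(x,t)$ we have
  $f(x,t,\xi)\leq 0$ for large $\xi$, so the sequence $h_n(x,t)$ is eventually
  constant. By dominated convergence $h_n/n\to 0$ in $L^q(Q)$. Hence, by
  Lemma~\ref{lem:inverse}, we can fix $n\geq 1$ such that
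  $\overline u:=R_mh_n$ satisfies $0\leq\overline u\leq n$. The definition of
  $h_n$ now gives
  \begin{equation*}
    (L+m)\overline u=h_n\geq f(\overline u).
  \end{equation*}

  Take $\varphi$ from Lemma~\ref{lem:eigenvalue}(i) with
  $L\varphi=\mu_1(0)\varphi$, and let $\underline u:=\varepsilon\varphi$. As
  $\varphi$ is bounded and $g(\cdot\,,\cdot\,,\xi)\to 0$ uniformly as
  $\xi\to 0$, we can fix $\varepsilon>0$ such that $\underline u\leq n$ and
  $bg(\underline u)\leq\mu-\mu_1(0)$. The latter gives the first inequality in
  \eqref{eq:pair}. Therefore
  \begin{equation*}
    (L+m)\underline u\leq f(\underline u)\leq h_n=(L+m)\overline u .
  \end{equation*}
  Applying the positive operator $R_m$ we obtain $\underline u\leq\overline u$.
\end{proof}

It remains to run the monotone iteration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Propositions~\ref{prop:unique} and~\ref{prop:necessary} we only need to
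  find a positive solution when $\mu_1(0)<\mu<\mu^*(b)$. Take
  $\underline u,\overline u$ from Proposition~\ref{prop:pair}. Since $g$ and
  $g_\xi$ are bounded for bounded $\xi$, we can choose a constant $k$ so large
  that $\mu_1(k)=\mu_1(0)+k>0$ and that
  \begin{equation*}
    F(x,t,\xi):=\bigl(k+\mu-b(x,t)g(x,t,\xi)\bigr)\xi
  \end{equation*}
  is increasing in $\xi\in[0,\|\overline u\|_\infty]$. Then $S(u):=R_kF(u)$
  preserves the order of functions between $\underline u$ and $\overline u$,
  and \eqref{eq:pair} gives $\underline u\leq S(\underline u)$ and
  $S(\overline u)\leq\overline u$. So the iterates $u_j:=S^j(\underline u)$
  increase to a function $u$ with $0<\underline u\leq u\leq\overline u$. By
  dominated convergence $F(u_j)\to F(u)$ in $L^q(Q)$. Using \eqref{eq:bound} to
  pass to the limit in $u_{j+1}=R_kF(u_j)$, we get $u=R_kF(u)$. Thus $u\in W_T$
  and $(L+k)u=F(u)$, which is \eqref{eq:abstract}.
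\end{proof}

\end{document}
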